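# A short proof of the Kazhdan–Laumon gluing theorem

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the theorem underlying the gluing of perverse sheaves on the basic affine space $X=G/U$. Kazhdan and Laumon [KL] attached a generalized Fourier transform $F_w$ to each element of the Weyl group $W$. They used these functors to glue $|W|$ copies of $\operatorname{Perv}(X)$ into an abelian category $\mathcal A$. The construction rests on the theorem that the $F_w$ form a *quasi-action* of $W$, that is, admit associative morphisms $F_xF_y\to F_{xy}$. This was stated in [KL, 2.6.1] and first proved in full by Polishchuk [P, Theorem 5.2.1]. We know of no later proof.

Polishchuk argues by generators and relations. Starting from Deligne's theorem on actions of the braid monoid, he proves a coherence theorem for Coxeter groups [P, 3.2], which leaves two families of diagrams to check. One is handled by an argument of Rapoport on trace morphisms [P, 4.2], the other by a study of correspondences on $X$ [P, 5.4–5.5].

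We replace all of these steps by two observations. First, the space of morphisms between the kernels of $F_{w_1}\cdots F_{w_n}$ and $F_{w_1\cdots w_n}$ is at most one-dimensional. Second, all the $F_w$ fix the Whittaker sheaf. Morphisms normalized to act as the identity on this sheaf are then automatically associative. From [KL] we take the same facts about the kernels as [P] does, except that we need no compatibility among the braid isomorphisms. For functions, normalizing intertwining operators by Whittaker models is classical [Sh]; see [GuK] and [GiK] for its use on $G/U$.

We also prove the principal positive results of [P] on the glued category.

- The Ext-groups in $\mathcal A$ are finite-dimensional [P, Theorem 8.1.2]. Once $\mathcal A$ is constructed, the argument here is Positselski's, which we only shorten.
- The Grothendieck group of a glued category is given by explicit congruences [P, Theorem 2.4.3]. We compare coefficients of simple objects, which removes the dévissage and the assumption that right adjoints exist.
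- Objects of finite projective dimension span a localization of $K_0(\mathcal A)$. This is proved in [P, §11] for types $A_n$ with $n\le3$ and $B_2$. Morton-Ferguson [MF2] proved it in all types, with a sharper set of denominators than ours, using the algebra of braids and ties [MF1]. We obtain all types from a determinant computation.

The counterexample in the appendix of [P] is not treated here. No result of [P] is used in the proofs.

Section 1 recalls definitions, and section 2 contains the whole proof of the gluing theorem. Sections 3, 4 and 5 treat the three further results in turn.

**Notation.** The field $k$ is finite or algebraically closed, of characteristic $p>2$, and $l\ne p$ is a prime. We write $D(Y)=D^b_c(Y,\overline{\mathbb Q}_l)$, with Grothendieck group $K_0(Y)$. Cohomology objects $H^n$ and $t$-exactness refer to the perverse $t$-structure. We denote by $\mathcal L_\psi(f)$ the pull-back under $f$ of the Artin–Schreier sheaf of a fixed nontrivial character $\psi$. The set of simple reflections is $S$, and $\ell$ is the length function.

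## 1. Preliminaries

### 1.1. Glued categories

Let $D_i$ be finitely many triangulated categories with bounded $t$-structures and hearts $\mathcal C_i$. *Gluing data* consist of right $t$-exact triangulated functors $F_{ij}:D_j\to D_i$, with $F_{ii}=\mathrm{Id}$, and associative unital morphisms of triangulated functors $\nu_{ijh}:F_{ij}F_{jh}\to F_{ih}$. The functors $\Phi_{ij}=H^0F_{ij}:\mathcal C_j\to\mathcal C_i$ are right exact and inherit the morphisms $\nu_{ijh}$.

An object of the *glued category* $\mathcal C(\Phi)$ is a family $A_i\in\mathcal C_i$ with morphisms $\alpha_{ij}:\Phi_{ij}A_j\to A_i$ satisfying
$$\alpha_{ii}=\mathrm{id},\qquad \alpha_{ij}\circ\Phi_{ij}\alpha_{jh}=\alpha_{ih}\circ\nu_{ijh}.$$
Kernels and cokernels are formed componentwise, so this category is abelian. The exact functor $A\mapsto A_j$ has the left adjoint $\operatorname{Ind}_jB=(\Phi_{ij}B)_i$: a morphism $f:B\to A_j$ corresponds to the family $(\alpha_{ij}\circ\Phi_{ij}f)_i$.

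### 1.2. Fourier transform

For a symplectic vector bundle of rank 2, let $\mathcal F$ be the Fourier–Deligne transform with kernel $\mathcal L_\psi(\langle\,,\rangle)[2](1)$. It is $t$-exact and satisfies $\mathcal F^2\simeq\mathrm{Id}$ [La, 1.3.2.3, 1.2.2.1]. It takes complexes supported on the zero section to pull-backs from the base.

## 2. The quasi-action on the basic affine space

### 2.1. Setup

Let $G$ be a split, simply connected semisimple group over $k$, with split maximal torus $T$ and opposite maximal unipotent subgroups $U,U^-$ normalized by $T$. For $s\in S$, fix a root homomorphism $\rho_s:\mathrm{SL}_2\to G$ and put $Q_s=\rho_s(\mathrm{SL}_2)U$.

The group $Q_s$ acts on $\mathbb A^2$ through its quotient $\mathrm{SL}_2$. The bundle $V_s=G\times^{Q_s}\mathbb A^2$ carries the symplectic form $\epsilon\det$, where the sign $\epsilon=\pm1$ is a matter of convention. The map $gU\mapsto(g,(1,0))$ is an open embedding $\iota:X\to V_s$ onto the complement of the zero section. Let $p_s:X\to G/Q_s$ be the projection.

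We call objects of $D(X\times X)$ *kernels*. They form a monoidal category acting on $D(X)$ by
$$K\circ K'=p_{13!}(p_{12}^*K\otimes p_{23}^*K'),\qquad K*A=p_{1!}(K\otimes p_2^*A).$$
On $X\times X$ and $V_s\times X$ we shift the $t$-structure, calling $K$ perverse when $K[\dim X]$ is perverse in the usual sense.

Kazhdan and Laumon [KL, 2.2–2.5] construct $G$-equivariant kernels $K_w$, denoted $\overline{K(w)}$ in [P], with the following properties.

- **(K1)** Each $K_w$ is a simple perverse sheaf, and $K_1$ is the unit kernel.
- **(K2)** For $s\in S$, $K_s$ is $\mathcal L_\psi(\langle\,,\rangle)[2](1)$ on $X\times_{G/Q_s}X$, extended by zero.
- **(K3)** If $\ell(xy)=\ell(x)+\ell(y)$, there exists an isomorphism $K_x\circ K_y\simeq K_{xy}$.

Put $F_w=K_w*(-)$. Integrating over the first variable instead, as in [P], amounts to replacing $w,\psi$ by $w^{-1},\psi^{-1}$.

By (K2), $F_s\simeq\iota^*\mathcal F\iota_!$. Likewise
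$$K_s\circ(-)\simeq\iota^*\mathcal F\iota_!,\tag{2.1.1}$$
now for the bundle $V_s\times X\to G/Q_s\times X$. Since $\iota_!$ is right $t$-exact, (K3) shows that all the functors $F_w$ and $K_w\circ(-)$ are right $t$-exact.

### 2.2. Statement of the theorem

**Theorem 2.2.1.** *There are nonzero, associative and unital morphisms $c_{x,y}:K_x\circ K_y\to K_{xy}$, for $x,y\in W$, which are isomorphisms when $\ell(xy)=\ell(x)+\ell(y)$. In particular, the $F_w$ form a quasi-action of $W$ on $D(X)$.*

The functors $F_{xy^{-1}}$ are then gluing data for $|W|$ copies of $D(X)$, and $\mathcal A$ is the glued category. With $\Phi_y=H^0F_y$, its objects are families $(A_w)$ with compatible morphisms $\Phi_yA_w\to A_{yw}$.

### 2.3. The Whittaker sheaf

Put $y_s(a)=\rho_s\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$. Let $\chi:U^-\to\mathbb G_a$ be a homomorphism with $\chi(y_s(a))=-\epsilon a$ for all $s\in S$. View $U^-$ as a locally closed subvariety of $X$, and let $\mathcal W\in D(X)$ be the extension by zero of $\mathcal L_\psi(\chi)$. Then $\operatorname{End}(\mathcal W)=\overline{\mathbb Q}_l$.

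**Lemma 2.3.1.** *We have $F_w\mathcal W\simeq\mathcal W$ for every $w\in W$.*

*Proof.* By (K3) we may take $w=s\in S$. Write $U^-=U'\,y_s(\mathbb G_a)$, where $U'$ is generated by the other negative root subgroups. Then $U'$ is locally closed in $G/Q_s$, and both complexes are extended by zero from $p_s^{-1}(U')=U'\times(\mathbb A^2-0)$.

In the coordinates $(g,x_1,x_2)$ on this variety, $\mathcal W$ is $\mathcal L_\psi(\chi(g)-\epsilon x_2)$ on the locus $x_1=1$. Hence $F_s\mathcal W$ is the direct image with compact supports, along the variable $a\in\mathbb A^1$, of $\mathcal L_\psi(h)[2](1)$, where
$$h=\langle(x_1,x_2),(1,a)\rangle+\chi(g)-\epsilon a=\chi(g)-\epsilon x_2+\epsilon a(x_1-1).$$
This direct image vanishes where $x_1\ne1$. On $x_1=1$ it equals $\mathcal L_\psi(\chi(g)-\epsilon x_2)$, because $\mathbb A^1$ has compactly supported cohomology $\overline{\mathbb Q}_l[-2](-1)$. ∎

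Call a kernel *$s$-degenerate* if it is a pull-back from $G/Q_s\times X$.

**Lemma 2.3.2.** *If $K$ is $s$-degenerate, then $\mathcal W$ is not a direct summand of $K*\mathcal W$.*

*Proof.* By base change, $K*\mathcal W$ is a pull-back under $p_s$. So its cohomology sheaves, and their direct summands, are constant on the geometric fibres of $p_s$. On the fibre through the base point, however, the support of $\mathcal W$ is a line. ∎

**Lemma 2.3.3.** *For all $x,y\in W$, some morphism $K_x\circ K_y\to K_{xy}$ induces an isomorphism $F_xF_y\mathcal W\to F_{xy}\mathcal W$.*

*Proof.* The counit $\iota_!\iota^*\to\mathrm{Id}$ gives a morphism
$$e_s:\ K_s\circ K_s\simeq\iota^*\mathcal F\iota_!\iota^*\mathcal F\iota_!K_1\longrightarrow\iota^*\mathcal F^2\iota_!K_1\simeq K_1 .$$
The cone of the counit is supported on the zero section, so the cone of $e_s$ is $s$-degenerate. By Lemma 2.3.2, the induced morphism $F_s^2\mathcal W\to\mathcal W$ is nonzero. It is therefore invertible, since $F_s^2\mathcal W\simeq\mathcal W$.

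Now let $x=s$. If $\ell(sy)>\ell(y)$, use (K3). Otherwise use $K_s\circ K_y\simeq K_s\circ K_s\circ K_{sy}\to K_{sy}$, induced by $e_s$. This works because $F_{sy}\mathcal W\simeq\mathcal W$.

Finally, if $x=sx'$ with $\ell(x)>\ell(x')$, argue by induction on $\ell(x)$ and compose $K_s\circ K_{x'}\circ K_y\to K_s\circ K_{x'y}\to K_{xy}$. ∎

### 2.4. Multiplicity one

**Lemma 2.4.1.** *On $V_s\times X$ we have $\mathcal F\iota_{!*}K_w\simeq\iota_{!*}K_{sw}$ for every $w\in W$.*

*Proof.* Since $\mathcal F^2\simeq\mathrm{Id}$, we may assume $\ell(sw)>\ell(w)$. The perverse sheaf $P=\mathcal F\iota_{!*}K_w$ is simple. Apply the exact functor $\iota^*\mathcal F$ to the surjection $H^0\iota_!K_w\to\iota_{!*}K_w$. By (2.1.1) and (K3), the result is a surjection $K_{sw}\to\iota^*P$.

If $\iota^*P=0$, then $K_w\simeq\iota^*\mathcal FP$ is $s$-degenerate, contrary to Lemmas 2.3.1 and 2.3.2. Hence $\iota^*P\simeq K_{sw}$. Being simple, $P$ is the middle extension of this restriction. ∎

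**Lemma 2.4.2.** *For all $w_1,\dots,w_n\in W$,*
$$\dim\operatorname{Hom}(K_{w_1}\circ\dots\circ K_{w_n},\,K_{w_1\cdots w_n})\le1 .$$

*Proof.* For any kernel $K$ and any $w$, Lemma 2.4.1 gives equalities of Jordan–Hölder multiplicities
$$[H^0(K_s\circ K):K_{sw}]=[H^0\mathcal F\iota_!K:\iota_{!*}K_{sw}]=[H^0\iota_!K:\iota_{!*}K_w]=[H^0K:K_w].$$
Now take $K=K_{w_1}\circ\dots\circ K_{w_n}$ and $w=w_1\cdots w_n$. By (K3), $K$ is obtained from $K_1$ by applying functors $K_s\circ(-)$ along a word with product $w$. Therefore $[H^0K:K_w]=1$, and $K$ lies in degrees $\le0$. It follows that $\operatorname{Hom}(K,K_w)=\operatorname{Hom}(H^0K,K_w)$ has dimension at most one. ∎

### 2.5. Proof of Theorem 2.2.1

Choose isomorphisms $\theta_w:F_w\mathcal W\to\mathcal W$, with $\theta_1=\mathrm{id}$. By Lemmas 2.3.3 and 2.4.2, there is exactly one $c_{x,y}:K_x\circ K_y\to K_{xy}$ such that
$$\theta_{xy}\circ(c_{x,y}*\mathcal W)=\theta_x\circ F_x\theta_y .$$
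By uniqueness, $c_{1,w}$ and $c_{w,1}$ are the unit constraints. When the lengths add, $c_{x,y}$ is a nonzero multiple of the isomorphism (K3).

Associativity asks that two morphisms $K_x\circ K_y\circ K_z\to K_{xyz}$ agree. By the defining equation and naturality, both induce on $\mathcal W$ the isomorphism
$$\theta_{xyz}^{-1}\circ\theta_x\circ F_x\theta_y\circ F_xF_y\theta_z .$$
They are proportional by Lemma 2.4.2, hence equal. ∎

**Remark.** The category $\mathcal A$ does not depend on the normalization. Let $c'$ be another associative unital system of nonzero morphisms of kernels. By Lemma 2.4.2, $c'_{x,y}=\lambda(x,y)c_{x,y}$ for nonzero scalars $\lambda(x,y)$. Associativity gives $\lambda(x,y)\lambda(xy,w)=\lambda(y,w)\lambda(x,yw)$. So multiplying each morphism $\Phi_yA_w\to A_{yw}$ by $\lambda(y,w)$ is an isomorphism between the two glued categories.

This applies to the morphisms of [P]. They are composed of isomorphisms (K3) and nonzero morphisms $K_s\circ K_s\to K_1$, all of which are invertible on $\mathcal W$. Thus our $\mathcal A$ is the category of [KL] and [P], although we do not claim that $\lambda=1$.

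## 3. Finiteness of Ext-groups

### 3.1. An exact left adjoint

This section follows Positselski's argument in [P, 8.1], using equivariance in place of the explicit form of $K_w$.

Choose representatives $\dot w\in G(k)$ of the elements of $W$, and let $Y$ be the disjoint union of the subvarieties $\dot wU^-T\subset G$. Then $Y$ is affine, and $e:Y\to X$, $g\mapsto gU$, is a Zariski covering.

**Lemma 3.1.1.** *The functors $F_we_!$ are $t$-exact.*

*Proof.* Both $F_w$ and $e_!$ are right $t$-exact. Let $E_w$ be the restriction of $K_w$ to $X\times\{U\}$. By equivariance, the étale map
$$Y\times X\to X\times X,\qquad(g,x)\mapsto(gx,gU)$$
pulls $K_w$ back to $\overline{\mathbb Q}_l\boxtimes E_w$. Hence $E_w\in\operatorname{Perv}(X)$, and $F_we_!C\simeq a_!(C\boxtimes E_w)$, where $a(g,x)=gx$.

The map $a$ is affine, being the projection to $X$ composed with an automorphism of $Y\times X$. For the usual perverse $t$-structures, $a_!$ is therefore left $t$-exact [BBD, 4.1.2], and $\boxtimes$ is $t$-exact [BBD, 4.2.8]. ∎

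Thus $P_w=\operatorname{Ind}_w\circ\,e_!:\operatorname{Perv}(Y)\to\mathcal A$ is an exact left adjoint of the exact functor $B\mapsto e^*B_w$. Such an adjunction passes to derived categories. Beilinson's equivalence $D^b(\operatorname{Perv}(Y))\simeq D(Y)$ [Be] then gives
$$\operatorname{Ext}^n_{\mathcal A}(P_wC,B)\simeq\operatorname{Hom}_{D(Y)}(C,e^*B_w[n]).\tag{3.1.1}$$
The right side is finite-dimensional, and it vanishes for $n>2\dim X+1$.

**Theorem 3.1.2.** *The space $\operatorname{Ext}^n_{\mathcal A}(A,B)$ is finite-dimensional for all $A,B\in\mathcal A$ and all $n$.*

*Proof.* The counit $P=\bigoplus_wP_we^*A_w\to A$ is surjective, because each $e_!e^*A_w\to A_w$ is. Let $A'$ be its kernel. The sequence
$$\operatorname{Ext}^{n-1}(A',B)\to\operatorname{Ext}^n(A,B)\to\operatorname{Ext}^n(P,B)$$
is exact, so the claim follows from (3.1.1) by induction on $n$. ∎

## 4. Grothendieck groups

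### 4.1. Statement of the theorem

Return to the setting of 1.1, and assume that all objects of the $\mathcal C_i$ have finite length. The same is then true in $\mathcal C(\Phi)$. Let $\phi_{ij}:K_0(\mathcal C_j)\to K_0(\mathcal C_i)$ be induced by $F_{ij}$. Let $N_{ij}\subset K_0(\mathcal C_i)$ be spanned by the objects $B$ for which $\nu_{iji}:\Phi_{ij}\Phi_{ji}B\to B$ vanishes.

**Theorem 4.1.1.** *The map $[A]\mapsto([A_i])_i$ is an isomorphism of $K_0(\mathcal C(\Phi))$ onto the group of families $(v_i)\in\bigoplus_iK_0(\mathcal C_i)$ such that $\phi_{ij}v_j-v_i\in N_{ij}$ for all $i,j$.*

### 4.2. Two lemmas

The first assertion below is a version of [P, 1.3] that needs no right adjoints.

**Lemma 4.2.1.** *The map $L\mapsto L_i$ is a bijection from isomorphism classes of simple objects of $\mathcal C(\Phi)$ with $L_i\neq0$ to those of simple objects of $\mathcal C_i$. The group $N_{ij}$ is spanned by the $[L_i]$ with $L$ simple and $L_j=0$.*

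*Proof.* If $L$ is simple and $0\ne B\subset L_i$, the morphism $\operatorname{Ind}_iB\to L$ is nonzero, hence surjective. So $L_i$ is simple, and all the $\alpha_{ji}:\Phi_{ji}L_i\to L_j$ are surjective.

Conversely, let $B\in\mathcal C_i$ be simple. By adjunction, every nonzero quotient of $\operatorname{Ind}_iB$ has nonzero $i$-th component. Hence the proper subobjects are exactly those with zero $i$-th component, and there is a largest one. So $\operatorname{Ind}_iB$ has a unique simple quotient, whose $i$-th component is $B$.

The vanishing of $\nu_{iji}$ passes to subobjects and, by right exactness, to quotients. Thus $N_{ij}$ is spanned by the simple objects with this property. On $L_i\ne0$ we have $\nu_{iji}=\alpha_{ij}\circ\Phi_{ij}\alpha_{ji}$, which is zero if $L_j=0$ and surjective otherwise. ∎

**Lemma 4.2.2.** *For $A\in\mathcal C(\Phi)$ we have $\phi_{ij}[A_j]-[A_i]\in N_{ij}$.*

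*Proof.* For a right $t$-exact functor $F$ and a complex $E$, there is a morphism
$$H^0F(H^nE)\simeq H^nF(\tau_{\le n}E)\to H^nFE.$$
It is natural in $F$ and $E$ and compatible with composition of functors. Together with $\nu$, it makes each family $A^{(n)}=(H^nF_{ij}A_j)_i$ an object of $\mathcal C(\Phi)$.

For $n\ne0$, the $j$-th component of $A^{(n)}$ is zero. The same holds for the kernel and cokernel of $A^{(0)}=\operatorname{Ind}_jA_j\to A$. By Lemma 4.2.1, the $i$-th components of all these objects have classes in $N_{ij}$. Since $\phi_{ij}[A_j]=\sum_n(-1)^n[A^{(n)}_i]$, the claim follows. ∎

### 4.3. Proof of Theorem 4.1.1

By Lemma 4.2.1, any family $(v_i)$ can be written uniquely as $v_i=\sum m_i(L)[L_i]$, the sum running over simple $L$ with $L_i\ne0$. By Lemma 4.2.2,
$$\phi_{ij}v_j-v_i\equiv\sum_{L_i\ne0,\ L_j\ne0}\bigl(m_j(L)-m_i(L)\bigr)[L_i]\pmod{N_{ij}}.$$
The classes in this sum are independent modulo $N_{ij}$. So the congruences say exactly that $m_i(L)$, where defined, does not depend on $i$. This means that $(v_i)$ is the image of an element $\sum m(L)[L]$, which is then unique. ∎

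### 4.4. The case of the basic affine space

Let $\phi_w$ be the operator induced by $F_w$ on $K_0(X)$. Applying $\iota^*\mathcal F$ to the open–closed triangle of a complex on $V_s$ pulled back from the base gives
$$F_sp_s^*B\simeq p_s^*B[1](1).\tag{4.4.1}$$

**Corollary 4.4.1** (cf. [P, 5.6.1]). *The group $K_0(\mathcal A)$ consists of the families $(v_w)\in K_0(X)^W$ such that $\phi_sv_w-v_{sw}\in p_s^*K_0(G/Q_s)$ for all $s\in S$, $w\in W$.*

Here and below the superscript $W$ denotes families indexed by $W$.

*Proof.* The cone of $c_{s,s}$ is $s$-degenerate, so the cokernel of $\Phi_s^2B\to B$ is always a pull-back under $p_s$. Conversely, $\Phi_s$ kills perverse pull-backs by (4.4.1). Hence $N_{sw,w}=p_s^*K_0(G/Q_s)$.

By 4.3 it remains to show that, for simple $L$, the set $\{w:L_w\ne0\}$ is connected by steps $w\mapsto sw$. Suppose $L_w$ and $L_{yw}$ are nonzero, and $y=sy'$ with $\ell(y)>\ell(y')$. The surjection $\Phi_yL_w\to L_{yw}$ factors through $\Phi_sL_{y'w}$, so $L_{y'w}\ne0$. Induction on $\ell(y)$ finishes the proof. ∎

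## 5. Objects of finite projective dimension

### 5.1. Statement of the theorem

Let $k=\mathbb F_q$, and let $u$ act on Grothendieck groups by the Tate twist $(-1)$. Let $R$ be the ring obtained from $\mathbb Z[u^{\pm1}]$ by inverting $1-u^m$ for all $m\ge1$.

**Theorem 5.1.1.** *For every $G$, the module $K_0(\mathcal A)\otimes_{\mathbb Z[u^{\pm1}]}R$ is spanned by objects of finite projective dimension.*

### 5.2. Eigenvalues of the full twist

For $J\subset S$, let $w_J$ be the longest element of the parabolic subgroup $W_J$, and put $\pi_J=\phi_{w_J}^2$. By (K3), $\phi_{w_J}\phi_s=\phi_{w_Jsw_J}\phi_{w_J}$ for $s\in J$. Hence $\pi_J$ commutes with these $\phi_s$. Put $N=|W|$ and
$$f(t)=\prod_{d=1}^{N}\prod_{m=1}^{N^2}(t^d-u^{-2m})^N .$$
Then $f(1)$ is a unit of $R$. The next proof passes to functions, as in [MF1], and then uses Springer's determinant argument for Hecke algebras [GP, 9.2.2].

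**Lemma 5.2.1.** *For $s\in J$ we have $f(\pi_J)(\phi_s^2-1)=0$ on $K_0(X)$.*

*Proof.* A class in $K_0(X)$ is determined by its trace functions over all finite extensions $\mathbb F_r$ of $\mathbb F_q$ [La, 1.1.2]. So it suffices to prove the identity for the corresponding operators on functions on $X(\mathbb F_r)$, with $u=r$.

By Fourier inversion, $\phi_s^2-1$ takes values in functions constant on the fibres of $p_s$. On such functions $\phi_s=-r^{-1}$. Hence $\phi_s$ is diagonalizable, with eigenvalues among $1,-1,-r^{-1}$.

Our operators commute with $G(\mathbb F_r)$, so they act on the multiplicity spaces of its irreducible representations. These spaces have dimension at most $N$. Indeed, the multiplicity of a representation is the dimension of its $U(\mathbb F_r)$-invariants. Each representation that occurs embeds in a principal series, whose invariants have dimension $N$ by the Bruhat decomposition.

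Let $E$ be a generalized eigenspace of $\pi_J$ in one multiplicity space, with eigenvalue $\mu$ and dimension $d\le N$. It is stable under $\phi_s$ for $s\in J$. Let $m_s$ be the multiplicity of the eigenvalue $-r^{-1}$ of $\phi_s$ on $E$. Taking determinants gives $\mu^d=r^{-2m}$, where $m\le N^2$ is the sum of the $m_s$ along a reduced word for $w_J$.

If $m>0$, then $f(\pi_J)$ vanishes on $E$. If $m=0$, then $\phi_s^2=1$ on $E$ for every $s\in J$, since each such $s$ occurs in the word. ∎

### 5.3. Proof of Theorem 5.1.1

Let $\mathbf V=(K_0(X)\otimes_{\mathbb Z[u^{\pm1}]} R)^W$. It contains $K_0(\mathcal A)\otimes R$ by Corollary 4.4.1. Define operators on $\mathbf V$ by
$$(\mathbf T_wv)_x=\phi_wv_{w^{-1}x},\qquad M_J=\sum_{w\in W_J}\mathbf T_w .$$
We have $\mathbf T_x\mathbf T_y=\mathbf T_{xy}$ when the lengths add. Hence $\mathbf T_{w_J}$ commutes with $M_J$. Also, $\mathbf T_{w_J}^2$ acts on each component by $\pi_J$.

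The classes $[e_!C]$ with $C\in\operatorname{Perv}(Y)$ span $K_0(X)$, since $e$ is a Zariski covering. By Lemma 3.1.1, the image of $M_S$ is therefore spanned by the classes $[P_wC]$. These objects have finite projective dimension by (3.1.1). So it suffices to prove that every $v\in K_0(\mathcal A)\otimes R$ lies in $M_J\mathbf V$ for all $J$. We use induction on $|J|$, the case $J=\emptyset$ being trivial.

For $I\subset J$, let $M_J^I$ be the sum of the $\mathbf T_w$ over those $w\in W_J$ with $\ell(ws)>\ell(w)$ for all $s\in I$. Coset decomposition and inclusion–exclusion give
$$M_J=M_J^IM_I,\qquad\sum_{I\subset J}(-1)^{|I|}M_J^I=\mathbf T_{w_J}.$$
The second identity is Solomon's formula, used in this way in [BS] and, in another form, in [P, 11.5].

By induction, $M_J^Iv\in M_J\mathbf V$ for $I\ne J$, while $M_J^J=1$. Thus $\mathbf T_{w_J}v\equiv\pm v$ modulo $M_J\mathbf V$, and so
$$v':=f(\pi_J)v\equiv f(1)v\pmod{M_J\mathbf V}.$$

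Let $s\in J$ and put $b=(\mathbf T_s-1)v$. By Corollary 4.4.1 and (4.4.1), $\phi_s^2b=u^{-2}b$. Lemma 5.2.1 gives $(u^{-2}-1)f(\pi_J)b=0$, and therefore $\mathbf T_sv'=v'$.

It follows that $v'_{wx}=\phi_wv'_x$ for all $w\in W_J$. Hence $v'=M_Ja$, where $a$ agrees with $v'$ on a set of representatives of the cosets $W_Jx$ and is zero elsewhere. Since $f(1)$ is a unit, $v\in M_J\mathbf V$. ∎
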